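\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}

\title{On the midrange crossing constant: a construction on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lepsveridze and Sol\'e-Pi that the midrange crossing constant is less than $8/(9\pi^2)=0.090063\ldots$. We draw one explicit family of graphs on a stack of circles and count the crossings directly. This shows that the constant is less than $0.090056$.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{drawing} of a simple graph, the vertices are distinct points of the plane, and each edge is a simple curve that joins its ends and avoids the other vertices. We require that edges meet away from vertices only in finitely many proper crossings, with exactly two edges through each. The \emph{crossing number} $\operatorname{cr}(G)$ is the least number of crossings in a drawing of $G$. A cylinder is homeomorphic to a punctured plane, so we are free to draw on a cylinder.

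\subsection{The midrange crossing constant and the main result}
Let $\kappa(N,M)$ be the minimum of $\operatorname{cr}(G)$ over graphs with $N$ vertices and $M$ edges. The Crossing Lemma~\cite{ACNS,Leighton} says that $\kappa(N,M)\ge M^3/(64N^2)$ when $M\ge4N$. Between the sparse and dense ranges there is a single best constant.

\begin{theorem}[Pach, Spencer, T\'oth~\cite{PST}]\label{thm:exists}
There is a constant $\kappa>0$ such that $\kappa(N,M)N^2/M^3\to\kappa$ whenever $M/N\to\infty$ and $M/N^2\to0$.
\end{theorem}

This is the \emph{midrange crossing constant}. Pach and T\'oth obtained $\kappa\le8/(9\pi^2)$ by joining nearby points of a square grid (see~\cite{PT}, and~\cite{PRTT} for the corrected constant). Czabarka, Singgih, Sz\'ekely and Wang~\cite{CSSW} reproved this on the sphere and asked whether equality holds. Lepsveridze and Sol\'e-Pi~\cite[Theorem~1.2]{LS} showed that it does not. We give a simpler proof of their theorem, with an explicit bound.

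\begin{theorem}\label{thm:main}
The midrange crossing constant satisfies
\[
\kappa<0.090056<\frac{8}{9\pi^2}\,.
\]
\end{theorem}

The only result we quote is Theorem~\ref{thm:exists}, which serves to define $\kappa$. The lower bounds of~\cite{LS} for restricted classes of drawings are separate results, which we neither use nor reprove.

\subsection{Comparison to prior works}
The proof in~\cite{LS} is perturbative. It computes the second variation of the edge and crossing intensities at the uniform vertex density, and proves a regularity lemma for one of the resulting kernels. It then makes the variation negative with a test function supported on six thin rectangles, and returns to finite graphs by random sampling. The gain over $8/(9\pi^2)$ stated there is $10^{-27}$, although the authors mention better constructions that they do not describe.

We put all the vertices on parallel circles instead. The crossings can then be counted strip by strip, and the theorem reduces to adding up a table with five rows. The gain exceeds $6\cdot10^{-6}$.

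Several ingredients are borrowed. The idea of letting the vertex density vary periodically comes from~\cite{LS}, whose authors credit their first example, a cosine density, to ChatGPT. Between two consecutive circles we count crossings by differences of slopes, as is done for two-layer drawings in~\cite[Section~6]{LS}. Drawing dense graphs on a cylinder goes back to Hill~\cite{HH}. Along each circle we use the two-page drawing of the complete graph due to Bla\v zek and Koman~\cite{BK}, in the form described in~\cite{Kane}; we include its crossing count in Lemma~\ref{lem:rr}. What is new here is the combination of these ingredients, and the observation that it beats the grid with edges that span at most five strips.

\subsection{Future directions}
The construction works for any finite nonincreasing sequence of positive integers in place of~\eqref{eq:a} below, and we do not claim that ours is the best. It uses curved edges, which Theorem~\ref{thm:main} permits, whereas the drawings in~\cite{LS} are straight-line. It would be interesting to have an equally explicit straight-line example.

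\subsection*{Structure of the paper}
Section~\ref{sec:construction} defines the drawings. Section~\ref{sec:main} states three crossing counts and deduces Theorem~\ref{thm:main}. Section~\ref{sec:lemmas} proves the three counts.

\subsection*{Statement on AI use}
The argument and the text were produced by an AI model. No step relies on computer calculation.

\section{Drawings on a cylinder}

\subsection{Main construction}\label{sec:construction}
Put
\begin{equation}\label{eq:a}
(a_0,a_1,a_2,a_3,a_4,a_5)=(21,21,20,18,15,10)\,.
\end{equation}
Let $t$ be a large integer and let $n=2a_0t$. All asymptotic notation refers to $t\to\infty$. We draw a graph $G_t$ on the cylinder $(\mathbb R/n\mathbb Z)\times\mathbb R$, with coordinates $(z,y)$. For $1\le i\le t$, call the circle $y=i$ \emph{ring $i$}. It carries the $n$ vertices
\[
v_{i,x}=(x+\theta_i,\,i)\,,\qquad x\in\mathbb Z/n\mathbb Z\,.
\]
The offsets $\theta_i\in(0,1)$ only serve to avoid degeneracies; we choose them so that $1,\theta_1,\dots,\theta_t$ are linearly independent over $\mathbb Q$. There are two kinds of edges.

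\smallskip
\noindent\emph{Slanted edges.} For integers $1\le k\le5$ and $-a_kt\le d<a_kt$, join every $v_{i,x}$ with $i+k\le t$ to $v_{i+k,x+d}$ by the straight segment with displacement $(d+\theta_{i+k}-\theta_i,\,k)$. This edge has \emph{type} $(k,d)$. Since $2a_kt\le n$, no pair is joined twice.

\smallskip
\noindent\emph{Ring edges.} Join every two vertices $v_{i,x},v_{i,x'}$ of the same ring. Let $[p,q]$ be a shortest interval of the ring between them, so that $q-p\le n/2$, and draw the edge as the flat parabola
\[
y=i\pm\frac{(z-p)(q-z)}{n^2}\,,\qquad p\le z\le q\,.
\]
We take the plus sign if $x+x'\in\{r+1,\dots,r+n/2\}$ modulo $n$, and the minus sign otherwise. The residue $r$ will be chosen in Lemma~\ref{lem:rr}.

\smallskip
By the choice of the offsets, no slanted edge passes through a vertex. Hence no two slanted edges overlap, since an end of one would then lie inside the other. The proofs below show that all crossings are transversal. We count crossings by pairs of edges: if several edges pass through one point, a small local perturbation separates the crossings without changing this count.

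The graph $G_t$ has $N=tn$ vertices, and its number of edges is
\begin{equation}\label{eq:edges}
M=t\binom n2+\sum_{k=1}^5(t-k)\,n\cdot2a_kt=\Bigl(a_0+2\sum_{k=1}^5a_k+o(1)\Bigr)tN\,.
\end{equation}

\subsection{Proof of the main theorem}\label{sec:main}
There are three kinds of crossings, and we bound each in turn.

\begin{lemma}\label{lem:rr}
For some $r$, there are at most $(A+o(1))t^3N$ crossings between two ring edges, where $A=a_0^3/8$.
\end{lemma}

\begin{lemma}\label{lem:rs}
For every $r$, there are at most $(B+o(1))t^3N$ crossings between a ring edge and a slanted edge, where $B=a_0^2\sum_{l=1}^5la_l$.
\end{lemma}

\begin{lemma}\label{lem:ss}
There are at most $(C+o(1))t^3N$ crossings between two slanted edges, where
\[
C=\sum_{l=1}^5\Bigl(2la_l\sum_{1\le k<l}a_k^2+\frac{2l^2+9l+1}{9}\,a_l^3\Bigr)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sums we need are as follows.
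\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r|r|r|r|r}
l&a_l&la_l&\sum_{1\le k<l}a_k^2&2la_l\sum_{1\le k<l}a_k^2&(2l^2+9l+1)a_l^3/9\\ \hline
1&21&21&0&0&12348\\
2&20&40&441&35280&24000\\
3&18&54&841&90828&29808\\
4&15&60&1165&139800&25875\\
5&10&50&1390&139000&10666\tfrac23\\ \hline
\text{total}&84&225&&404908&102697\tfrac23
\end{array}
\]
Thus \eqref{eq:edges} reads $M=(189+o(1))tN$, and
\[
A+B+C=1157\tfrac58+99225+507605\tfrac23<607989\,.
\]
Since $N=42t^2$, we have $M/N\to\infty$ and $M/N^2\to0$. Theorem~\ref{thm:exists} and the three lemmas give
\[
\kappa\le\liminf_{t\to\infty}\frac{\operatorname{cr}(G_t)N^2}{M^3}\le\frac{A+B+C}{189^3}<\frac{607989}{6751269}<0.090056\,.
\]
Finally, $\pi<3.1416$ gives $8/(9\pi^2)>8/88.827>0.090062$.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}
To count the crossings on an edge, we unroll the cylinder onto the plane, fix one lift of that edge, and count its crossings with all lifts of the other edges.

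\begin{proof}[Proof of Lemma~\ref{lem:rr}]
A ring edge stays within distance $1/16$ of its ring, so two ring edges can cross only if they lie on the same side of the same ring. Their parabolas then differ by an affine function. So two lifts cross only if their intervals interleave, and then they cross once, transversally. Both intervals have length at most $n/2$. Hence two edges cross at most once, and only if their four ends alternate around the ring.

Choose $r$ uniformly at random. Take an alternating pair $x_1x_3$, $x_2x_4$ on a ring, with $x_1,x_2,x_3,x_4$ in cyclic order. Let $g_1,\dots,g_4\ge1$ be the successive gaps, which add up to $n$. The sums $x_2+x_4$ and $x_1+x_3$ differ by $D=g_1+g_3$ modulo $n$. The two edges are therefore on opposite sides for exactly $2\min(D,n-D)$ values of $r$, and on the same side with probability $|1-2D/n|$.

For given $D$ there are at most $nD(n-D)$ choices of $(x_1,g_1,g_2)$, and these determine the pair. Each pair arises four times, once for each choice of $x_1$. So the expected number of crossings on one ring is at most
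\[
\frac n4\sum_{D=1}^{n-1}D(n-D)\Bigl|1-\frac{2D}n\Bigr|\sim\frac{n^4}4\int_0^1s(1-s)|1-2s|\,\dd s=\frac{n^4}{64}\,.
\]
Over all $t$ rings this is $(1+o(1))tn^4/64=(A+o(1))t^3N$, and some $r$ does at least as well as the average.
\end{proof}

For the other two lemmas, cut the slanted edges along the rings into \emph{pieces}, each running across one strip $i\le y\le i+1$. A lifted piece has the form
\[
\{(z_0+\sigma h,\;i+h):0\le h\le1\}\,,
\]
and we call $\sigma$ its \emph{drift}. A piece of an edge of type $(k,d)$ has $|\sigma-d/k|<1$, so $|\sigma|\le n$. Within a strip, the pieces of the edges with a given type and a given lowest ring form a \emph{bundle}: $n$ parallel segments at unit horizontal spacing. Each type $(k,d)$ contributes at most $k$ bundles to a strip.

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
Consider a ring edge over an interval $[p,q]$ of length $u$. By symmetry, suppose that it lies above its ring. Let $f(z)=\max\{(z-p)(q-z),0\}/n^2$, which has Lipschitz constant at most $1/(2n)$. Along a lifted piece in the strip above, $h-f(z_0+\sigma h)$ increases with slope at least $1/2$, starting from $-f(z_0)$. So the piece crosses the edge only if $p<z_0<q$, and then once, transversally.

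Each bundle therefore crosses the edge at most $u$ times. A strip has at most $2t\sum_l la_l$ bundles, and there are at most $N$ ring edges of each length $u\le a_0t$. The total is at most
\[
N\cdot2t\sum_{l=1}^5la_l\cdot\sum_{u=1}^{a_0t}u=(B+o(1))t^3N\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ss}]
Parallel pieces do not cross. A piece of drift $\sigma$ meets a bundle of drift $\sigma'\ne\sigma$ at most $|\sigma-\sigma'|+1$ times, because its horizontal position relative to the bundle changes by $|\sigma-\sigma'|$ across the strip. So two bundles of types $(k,d)$ and $(l,e)$ cross at most $n(|d/k-e/l|+3)$ times. There are fewer than $t$ strips and $O(t)$ types, so the total is at most
\[
\frac{tn}2\sum_{(k,d),\,(l,e)}\bigl(|ld-ke|+3kl\bigr)=\Bigl(\frac12\sum_{k,l=1}^5I_{kl}+o(1)\Bigr)t^3N\,,
\]
where the sums over $d$ and $e$ are Riemann sums for
\[
I_{kl}=I_{lk}=\int_{-a_l}^{a_l}\int_{-a_k}^{a_k}|l\xi-k\eta|\,\dd\xi\,\dd\eta\,.
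\]
If $k\le l$, then $|k\eta|\le ka_l\le la_k$. The inner integral is then $la_k^2+k^2\eta^2/l$, and
\[
I_{kl}=2la_la_k^2+\frac{2k^2}{3l}\,a_l^3\,.
\]
In particular $\frac12I_{ll}=\frac43la_l^3$. Since $\sum_{k<l}2k^2/(3l)=(l-1)(2l-1)/9$, we obtain
\[
\frac12\sum_{k,l}I_{kl}=\sum_{l=1}^5\Bigl(\sum_{1\le k<l}I_{kl}+\frac12I_{ll}\Bigr)
=\sum_{l=1}^5\Bigl(2la_l\sum_{1\le k<l}a_k^2+\frac{(l-1)(2l-1)+12l}{9}\,a_l^3\Bigr)=C\,.\qedhere
\]
\end{proof}

\begin{remark}
The sequence~\eqref{eq:a} was found by approximately minimizing the bound over real parameters and rounding. Each $a_k$ is the integer nearest to $21\sqrt{1-(k/5.7)^2}$. So $G_t$ is essentially the Pach--T\'oth graph with the disc of neighbors replaced by a very eccentric ellipse, which meets only eleven rows of the grid. The rows stay separated on the scale of an edge, so the lower bounds of~\cite{LS} for uniformly distributed vertices do not apply.

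The Bla\v zek--Koman rule matters. Choosing the side of each ring edge independently at random would replace $A$ by $a_0^3/6$ and raise the bound above $0.0901$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{ACNS}
M.~Ajtai, V.~Chv\'atal, M.~M. Newborn and E.~Szemer\'edi, \emph{Crossing-free subgraphs}, Ann. Discrete Math. \textbf{12} (1982), 9--12.

\bibitem{BK}
J.~Bla\v zek and M.~Koman, \emph{A minimal problem concerning complete plane graphs}, in: Theory of Graphs and its Applications (Smolenice, 1963), Czechoslovak Academy of Sciences, Prague, 1964, 113--117.

\bibitem{CSSW}
\'E.~Czabarka, I.~Singgih, L.~A. Sz\'ekely and Z.~Wang, \emph{Some remarks on the midrange crossing constant}, Studia Sci. Math. Hungar. \textbf{57} (2020), 187--192.

\bibitem{HH}
F.~Harary and A.~Hill, \emph{On the number of crossings in a complete graph}, Proc. Edinburgh Math. Soc. \textbf{13} (1963), 333--338.

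\bibitem{Kane}
D.~M. Kane, \emph{On the crossing number of complete graphs with an uncrossed Hamiltonian cycle}, arXiv:1309.2958.

\bibitem{Leighton}
F.~T. Leighton, \emph{New lower bound techniques for VLSI}, Math. Systems Theory \textbf{17} (1984), 47--70.

\bibitem{LS}
S.~Lepsveridze and O.~Sol\'e-Pi, \emph{On the geodesic midrange crossing constant}, arXiv:2605.16700 (revised version), 2026.

\bibitem{PRTT}
J.~Pach, R.~Radoi\v ci\'c, G.~Tardos and G.~T\'oth, \emph{Improving the crossing lemma by finding more crossings in sparse graphs}, Discrete Comput. Geom. \textbf{36} (2006), 527--552.

\bibitem{PST}
J.~Pach, J.~Spencer and G.~T\'oth, \emph{New bounds on crossing numbers}, Discrete Comput. Geom. \textbf{24} (2000), 623--644.

\bibitem{PT}
J.~Pach and G.~T\'oth, \emph{Graphs drawn with few crossings per edge}, Combinatorica \textbf{17} (1997), 427--439.

\end{thebibliography}

\end{document}
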